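# An optimal, dimension-free bound for the generalized Paulsen problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that any finite family of real or complex vectors can be turned into a Parseval frame with any feasible prescribed norms, at squared distance at most 169 times the total violation of the constraints. This settles the Paulsen problem with prescribed norms, up to the value of the absolute constant. The bound extends to any prescribed frame operator, under a sharp threshold on the norms. One step of the proof resembles the reweighting argument that Romanov, Kur and Nadler use for Tyler's M-estimator.

## 1. The problem and the results

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\|\cdot\|_1$ for the trace norm. The *frame operator* of $u_1,\dots,u_n\in\mathbb F^d$ is $\sum_k u_ku_k^*$. The family is a *Parseval frame* if this operator is $\mathrm{Id}$.

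Suppose that
$$
(1-\varepsilon)S\preceq\sum_k u_ku_k^*\preceq(1+\varepsilon)S,
\qquad \big|\|u_k\|^2-c_k\big|\le\varepsilon c_k\quad\text{for all }k. \tag{1}
$$
How small can $\sum_k\|u_k-v_k\|^2$ be made, if the $v_k$ must have frame operator exactly $S$ and squared norms exactly $c_k$?

The *Paulsen problem* is the case $S=\mathrm{Id}$, $c_k=d/n$. Cahill and Casazza [3] posed the generalizations to prescribed norms and to a prescribed frame operator. For $S=\mathrm{Id}$, the feasible targets are exactly those with $0\le c_k\le1$ and $\sum_k c_k=d$.

### Previous results

I cite the literature from memory and could not run a search.

* For equal norms, Bodmann–Casazza [1] and Casazza–Fickus–Mixon [2] proved bounds that depend polynomially on $n$ and $d$.
* Kwok, Lau, Lee and Ramachandran [4] proved $O(\varepsilon d^{13/2})$, the first bound independent of $n$.
* Hamilton and Moitra [5] proved $20\varepsilon d^2$. The known lower bound has order $\varepsilon d$.
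* Chindris and Ismaeel [6] extended the $O(\varepsilon d^2)$ bound to matrix frames.
* Ramachandran's thesis [7] obtains $O(\varepsilon d)$ for equal norms, as I recall under restrictions on the parameters. I also recall an announcement by Lau and Ramachandran of the general equal-norm bound. I therefore claim no priority for the order $\varepsilon d$ in that special case.

For arbitrary prescribed norms, and for matrix frames, I know of no earlier bound better than order $\varepsilon d^2$.

### New results

**Theorem 1.** Let $S$ be a positive definite $d\times d$ matrix over $\mathbb F$, and let
$$
0\le c_k\le\lambda_{\min}(S),\qquad \sum_{k=1}^n c_k=\operatorname{tr}S. \tag{2}
$$
For any $u_1,\dots,u_n\in\mathbb F^d$ there are $v_1,\dots,v_n\in\mathbb F^d$ with $\sum_kv_kv_k^*=S$ and $\|v_k\|^2=c_k$ such that
$$
\sum_k\|u_k-v_k\|^2\le169\left(\Big\|\sum_ku_ku_k^*-S\Big\|_1+\sum_k\big|\|u_k\|^2-c_k\big|\right).
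$$
If $\sum_ku_ku_k^*=S$, then 169 may be replaced by 144.

**Corollary 2 (generalized Paulsen problem).** Under (1) and (2), the squared distance is at most $338\,\varepsilon\operatorname{tr}S$. In particular, for $S=\mathrm{Id}$ it is at most $338\,\varepsilon d$ for every feasible choice of norms.

**Corollary 3 (stable Schur–Horn theorem for projections).** Let $P$ be an orthogonal projection on $\mathbb F^n$, and let $c\in[0,1]^n$ satisfy $\sum_kc_k=\operatorname{rank}P$. There is an orthogonal projection $P'$ with diagonal $c$ and
$$
\|P-P'\|^2\le288\sum_k|P_{kk}-c_k|.
$$

**Corollary 4 (matrix frames).** Let $A_i\in\mathbb F^{d\times m_i}$ and $t_i\in[0,m_i]$ with $\sum_it_i=d$. Suppose that $\|\sum_iA_iA_i^*-\mathrm{Id}\|_{\rm op}\le\varepsilon$ and $|\|A_i\|^2-t_i|\le\varepsilon t_i$. There are matrices $B_i$ of the same sizes with
$$
\sum_iB_iB_i^*=\mathrm{Id},\qquad \|B_i\|^2=t_i,\qquad \sum_i\|A_i-B_i\|^2\le338\,\varepsilon d.
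$$

Theorem 1 goes beyond an $O(\varepsilon d)$ equal-norm bound in two ways.

1. It allows unequal norms and a general frame operator. The constant does not depend on the ratios of the $c_k$ or on the condition number of $S$.
2. It charges the total error rather than the largest error, so it is stronger even for equal norms. For example, if only two vectors of a Parseval frame have the wrong squared norm, by factors $1\pm\varepsilon$, it gives $O(\varepsilon d/n)$.

Section 7 shows that the order $\varepsilon d$ and the threshold $\lambda_{\min}(S)$ are both optimal.

## 2. Relation to the source paper

Let $Q$ be the hat matrix of a data set. Tyler's weights are the weights that make all leverage scores $Q_{kk}$ equal. Building on Zhang, Cheng and Singer [9], Romanov, Kur and Nadler [8, §5.2] control these weights in two steps.

* They cancel a defect in the leverage scores by reweighting. The linearization is essentially the graph Laplacian with edge weights $|Q_{kl}|^2$. Their matrix $A$ is a multiple of $(|Q_{kl}|^2)$.
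* They bound its inverse through entrywise lower bounds on the edge weights, which give diagonal dominance. These lower bounds come from the small-ball property of the data.

Lemma 6 has two analogous steps. For a worst-case frame, however, the graph can be disconnected. We obtain a diagonal lower bound by keeping only the edges that lead to vectors whose norms are still wrong. This bound can be arbitrarily small at a given vertex. The new point is that, for a suitable random perturbation, the variance of the relevant defect at that vertex contains the same small factor, so the two cancel.

Two ingredients are borrowed. Proving an error bound by penalized minimization is in the spirit of the Ekeland and Borwein–Preiss variational principles. Testing second-order optimality in a random direction is standard in the analysis of Burer–Monteiro methods. Reweighting was first applied to the Paulsen problem in [4, 5].

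## 3. Infinitesimal reweighting

Theorem 1 is invariant under a common rescaling, so we assume
$$
S\succeq\mathrm{Id},\qquad 0\le c_k\le1.
$$
Identify a family of vectors with the $n\times d$ matrix $U$ whose $k$-th row is $u_k^*$. We use the real inner product $\langle A,B\rangle=\operatorname{Re}\operatorname{tr}(A^*B)$.

For Hermitian $B$, set
$$
\mathcal L(B)=2\int_0^\infty e^{-tS}Be^{-tS}\,dt.
$$
This is the Hermitian solution $\Lambda$ of $S\Lambda+\Lambda S=2B$. The map $\mathcal L$ preserves the semidefinite order, and $\mathcal L(S)=\mathrm{Id}$.

The set $\mathcal M=\{U:U^*U=S\}$ is a compact smooth manifold, being a Stiefel manifold multiplied by $S^{1/2}$. Its tangent space at $U$ is
$$
T_U=\{Z:U^*Z+Z^*U=0\},
$$
and its normal space is $\{U\Lambda:\Lambda=\Lambda^*\}$. The normal component of a matrix $B\in\mathbb F^{n\times d}$ is therefore
$$
U\,\mathcal L\big(\tfrac12(U^*B+B^*U)\big). \tag{3}
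$$

Fix $U\in\mathcal M$. For $y\in\mathbb R^n$, write $Y=\operatorname{diag}(y)$ and define
$$
\Lambda_y=\mathcal L(U^*YU),\qquad Z_y=YU-U\Lambda_y.
$$
Then $Z_y$ is the tangential component of $YU$. When $S=\mathrm{Id}$, it is the velocity obtained by multiplying each $u_k$ by $e^{ty_k}$ and whitening again, as in Tyler's estimator.

Order preservation gives $\|\Lambda_y\|_{\rm op}\le\max_k|y_k|$. Also,
$$
\langle Z_y,Z\rangle=\langle YU,Z\rangle=\sum_ky_k\operatorname{Re}(ZU^*)_{kk}\qquad(Z\in T_U). \tag{4}
$$
Here $2\operatorname{Re}(ZU^*)_{kk}$ is the derivative of $\|u_k\|^2$ in the direction $Z$.

Let $Q=US^{-1}U^*$ be the orthogonal projection onto the range of $U$. Put
$$
R=\mathrm{Id}-Q,\qquad u_k(t)=e^{-tS}u_k,\qquad w_{kl}=2\int_0^\infty|u_k^*e^{-tS}u_l|^2\,dt.
$$

**Lemma 5.** For every $y\in\mathbb R^n$,
$$
\|Z_y\|^2=\sum_{k<l}w_{kl}(y_k-y_l)^2\ \ge\ \sum_{k<l}|Q_{kl}|^2(y_k-y_l)^2.
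$$

*Proof.* The weights $w_{kl}$ are symmetric, and $\sum_lw_{kl}=u_k^*\mathcal L(S)u_k=\|u_k\|^2$. The equality follows from
$$
\|Z_y\|^2=\langle YU,Z_y\rangle=\sum_ky_k^2\|u_k\|^2-\sum_{k,l}w_{kl}y_ky_l.
$$
Since $S\succeq\mathrm{Id}$, we have $UU^*\succeq Q$. Hence
$$
\|Z_y\|^2\ge\|RZ_y\|^2=\|RYU\|^2\ge\|RYQ\|^2=\sum_ky_k^2Q_{kk}-\sum_{k,l}|Q_{kl}|^2y_ky_l.
$$
The inequality follows because $\sum_l|Q_{kl}|^2=Q_{kk}$. ∎

## 4. A direction of negative curvature

In the application, $I$ will index the vectors that are too long and $J$ those that are too short.

**Lemma 6.** Let $U\in\mathcal M$ and $x\in[-1,1]^n$. Suppose that $x=1$ on a set $I$ and $x=-1$ on a set $J$. Let $K$ be the complement of $I\cup J$, let $X=\operatorname{diag}(x)$, and put
$$
a=\sum_{i\in I}\|u_i\|^2,\qquad b=\sum_{j\in J}R_{jj},\qquad \mathcal E=\|Z_x\|^2,\qquad HZ=XZ-Z\Lambda_x.
$$
If $16\,\mathcal E<\min(a,b)$, there is $Z\in T_U$ such that
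$$
\operatorname{Re}(ZU^*)_{kk}=0\quad\text{for all }k\in K,\qquad \langle Z,HZ\rangle<-\tfrac14\|Z\|^2.
$$

*Proof.* Both $X$ and $\Lambda_x$ are Hermitian contractions. Thus $H$ is a self-adjoint operator on $\mathbb F^{n\times d}$ of norm at most 2.

Let $D_I,D_J$ be the coordinate projections onto $I,J$. Let $G$ be an $n\times n$ matrix of independent uniform signs. For deterministic matrices $B,C$ of compatible sizes, expanding the square gives
$$
\mathbb E\|BGC\|^2=\|B\|^2\|C\|^2. \tag{5}
$$
Write $\|Z\|_{L^2}=(\mathbb E\|Z\|^2)^{1/2}$, and define
$$
\Xi=\frac{RD_J\,G\,D_IU}{\sqrt{ab}}.
$$
We have $U^*\Xi=0$, so $\Xi\in T_U$. Since $\|RD_J\|^2=b$ and $\|D_IU\|^2=a$, we also have $\|\Xi\|_{L^2}=1$.

**Step 1: $\Xi$ is nearly an eigenvector of $H$ with eigenvalue $-2$.** Write
$$
H\Xi+2\Xi=(X+\mathrm{Id})\Xi+\Xi(\mathrm{Id}-\Lambda_x).
$$
Because $x=-1$ on $J$, Lemma 5 gives
$$
\|(X+\mathrm{Id})RD_J\|^2=\sum_{j\in J}\sum_{k\notin J}|Q_{kj}|^2(x_k-x_j)^2\le\mathcal E.
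$$
Because $x=1$ on $I$, we have $D_IU(\mathrm{Id}-\Lambda_x)=D_IZ_x$, whose squared norm is at most $\mathcal E$. By (5),
$$
\|H\Xi+2\Xi\|_{L^2}\le\sqrt{\mathcal E/b}+\sqrt{\mathcal E/a}\le\tfrac12. \tag{6}
$$

**Step 2: diagonal lower bounds for reweighting.** Let $\Pi$ be the orthogonal projection of $\mathbb F^{n\times d}$ onto the real subspace
$$
\mathcal Y=\{Z_y:y=0\text{ on }I\cup J\}\subseteq T_U.
$$
For $k\in K$, define
$$
\alpha_k=\sum_{i\in I}w_{ik}=2\int_0^\infty\|D_IUu_k(t)\|^2\,dt,\qquad
\beta_k=\sum_{j\in J}|Q_{jk}|^2=\|D_JRe_k\|^2.
$$
Suppose $y$ vanishes on $I\cup J$. In Lemma 5, keep only the edges from $K$ to $I$ in the first sum, and only those from $K$ to $J$ in the second. This gives
$$
\sum_{k\in K}\alpha_ky_k^2\le\|Z_y\|^2,\qquad \sum_{k\in K}\beta_ky_k^2\le\|Z_y\|^2. \tag{7}
$$

**Step 3: the variance of the defect contains the same factors.** Since $XY=YX$, direct expansion gives
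$$
HZ_y=YZ_x-Z_x\Lambda_y+U(\Lambda_y\Lambda_x-\Lambda_x\Lambda_y).
$$
The last term is orthogonal to $\Xi$. Moreover,
$$
\Lambda_y=\sum_ky_k\,2\int_0^\infty u_k(t)u_k(t)^*\,dt.
$$
So, for $y$ vanishing on $I\cup J$,
$$
\langle Z_y,H\Xi\rangle=\langle HZ_y,\Xi\rangle=\sum_{k\in K}y_k\operatorname{Re}(f_k-g_k), \tag{8}
$$
where
$$
f_k=e_k^*\,\Xi Z_x^*e_k,\qquad g_k=2\int_0^\infty u_k(t)^*Z_x^*\,\Xi\,u_k(t)\,dt.
$$

By (5),
$$
\mathbb E|f_k|^2=\frac{\beta_k\|D_IUZ_x^*e_k\|^2}{ab}\le\frac{\beta_k\|Z_x^*e_k\|^2}{b}. \tag{9}
$$
Put $\gamma_k=2\int_0^\infty\|Z_xu_k(t)\|^2\,dt$. By Minkowski's inequality, (5), and Cauchy–Schwarz in $t$,
$$
(\mathbb E|g_k|^2)^{1/2}\le\frac2{\sqrt{ab}}\int_0^\infty\|D_JRZ_xu_k(t)\|\,\|D_IUu_k(t)\|\,dt\le\sqrt{\frac{\alpha_k\gamma_k}{a}}. \tag{10}
$$
Summing over all $k$ gives
$$
\sum_k\|Z_x^*e_k\|^2=\mathcal E,\qquad \sum_k\gamma_k=\operatorname{tr}\big(Z_x\mathcal L(S)Z_x^*\big)=\mathcal E. \tag{11}
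$$

For each realization of $G$, the norm $\|\Pi H\Xi\|$ is the supremum of (8) over those $y$ with $\|Z_y\|\le1$. By (7) and Cauchy–Schwarz,
$$
\|\Pi H\Xi\|\le\Big(\sum_{k\in K}\frac{|f_k|^2}{\beta_k}\Big)^{1/2}+\Big(\sum_{k\in K}\frac{|g_k|^2}{\alpha_k}\Big)^{1/2}.
$$
Terms with zero denominator are omitted, since their numerators vanish by (9) and (10). On taking $L^2$ norms and using (9)–(11), the factors $\alpha_k$ and $\beta_k$ cancel:
$$
\|\Pi H\Xi\|_{L^2}\le\sqrt{\mathcal E/b}+\sqrt{\mathcal E/a}\le\tfrac12. \tag{12}
$$

**Step 4: correct $\Xi$ by reweighting.** Put $W=\Pi\Xi$ and $Z=\Xi-W$. Then $Z\in T_U$ and $Z\perp\mathcal Y$. By (4), $\operatorname{Re}(ZU^*)_{kk}=0$ for every $k\in K$.

Since
$$
2W=\Pi(H\Xi+2\Xi)-\Pi H\Xi,
$$
inequalities (6) and (12) give $\|W\|_{L^2}\le\frac12$. Using them once more, together with the norm bound on $H$,
$$
\begin{aligned}
\mathbb E\langle Z,HZ\rangle
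&=\mathbb E\langle\Xi,H\Xi\rangle-2\,\mathbb E\langle W,\Pi H\Xi\rangle+\mathbb E\langle W,HW\rangle\\
&\le\left(-2+\tfrac12\right)+2\cdot\tfrac12\cdot\tfrac12+2\cdot\tfrac14=-\tfrac12.
\end{aligned}
$$
Also $\mathbb E\|Z\|^2\le\mathbb E\|\Xi\|^2=1$. Thus $\langle Z,HZ\rangle+\frac14\|Z\|^2$ has negative expectation, and some realization of $Z$ has the required properties. ∎

## 5. Reducing the error by a constant factor

For $U\in\mathcal M$, let
$$
\delta(U)=\sum_k\big|\|u_k\|^2-c_k\big|.
$$

**Lemma 7.** For every $A\in\mathcal M$ there is $U\in\mathcal M$ with
$$
\delta(U)+\tfrac14\|U-A\|^2\le\delta(A),\qquad \delta(U)\le2\|U-A\|^2.
$$

*Proof.* Fix $\sigma>0$. Let $\psi$ be the convolution of $|\cdot|$ with a smooth even probability density supported in $[-\sigma,\sigma]$. Then $\psi$ is smooth, and
$$
|\psi'|\le1,\qquad |s|\le\psi(s)\le|s|+\sigma,\qquad \psi(s)=|s|\ \text{ for }|s|\ge\sigma.
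$$
Let $U$ minimize
$$
\Phi(V)=\sum_k\psi(\|v_k\|^2-c_k)+\tfrac14\|V-A\|^2
$$
over the compact set $\mathcal M$. Comparing with $V=A$ gives
$$
\delta(U)+\tfrac14\|U-A\|^2\le\delta(A)+n\sigma. \tag{13}
$$

Put $r_k=\|u_k\|^2-c_k$, and use the notation of Lemma 6 with
$$
x_k=\psi'(r_k),\qquad I=\{k:r_k>\sigma\},\qquad J=\{k:r_k<-\sigma\}.
$$

**First-order condition.** Half the Euclidean gradient of $\Phi$ at $U$ is $XU+\frac14(U-A)$. Its tangential component vanishes. So $Z_x$ is the tangential component of $-\frac14(U-A)$, and
$$
16\,\mathcal E\le\|U-A\|^2. \tag{14}
$$
Since $U^*U=A^*A$, we have
$$
U^*(U-A)+(U-A)^*U=(U-A)^*(U-A).
$$
By (3), the gradient therefore equals $2U\Gamma$, where
$$
\Gamma=\Lambda_x+\tfrac18\mathcal L\big((U-A)^*(U-A)\big)\succeq\Lambda_x.
$$

**Second-order condition.** The function $\Phi(V)-\operatorname{tr}\big(\Gamma(V^*V-S)\big)$ agrees with $\Phi$ on $\mathcal M$ and has zero Euclidean gradient at $U$. Its Euclidean Hessian is therefore nonnegative on $T_U$. Explicitly, for $Z\in T_U$,
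$$
0\le2\sum_k\psi''(r_k)\big(\operatorname{Re}(ZU^*)_{kk}\big)^2+\langle Z,XZ-Z\Gamma\rangle+\tfrac14\|Z\|^2.
$$
We have $\psi''(r_k)=0$ on $I\cup J$. If $\operatorname{Re}(ZU^*)_{kk}=0$ for all $k\in K$, the sum vanishes, and $\Gamma\succeq\Lambda_x$ gives
$$
\langle Z,HZ\rangle\ge-\tfrac14\|Z\|^2.
$$
Thus the conclusion of Lemma 6 fails, and so its hypothesis fails. With (14),
$$
\min(a,b)\le16\,\mathcal E\le\|U-A\|^2. \tag{15}
$$

**Bounding the remaining error.** Since $\sum_kr_k=0$, the positive and negative parts of $r$ each have sum $\delta(U)/2$. From $c_i\ge0$ we get $\|u_i\|^2\ge r_i$. From $S\succeq\mathrm{Id}$ and $c_j\le1$ we get
$$
R_{jj}=1-u_j^*S^{-1}u_j\ge c_j-\|u_j\|^2=-r_j.
$$
Hence both $a$ and $b$ are at least $\delta(U)/2-n\sigma$. By (15),
$$
\delta(U)\le2\|U-A\|^2+2n\sigma. \tag{16}
$$
Finally, let $\sigma\to0$ along a sequence on which the minimizers converge. The limits of (13) and (16) prove the lemma. ∎

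## 6. Proofs of the main results

### Proof of Theorem 1

**Exact frame operator.** Suppose first that $U\in\mathcal M$. Starting from $U_0=U$, apply Lemma 7 repeatedly to obtain $U_1,U_2,\dots\in\mathcal M$. With $\delta_m=\delta(U_m)$ and $\rho_m=\|U_{m+1}-U_m\|$, we have
$$
\delta_{m+1}+\tfrac14\rho_m^2\le\delta_m,\qquad \delta_{m+1}\le2\rho_m^2.
$$
These imply $\delta_{m+1}\le\frac89\delta_m$, so $\delta_m\to0$. Since $\frac{\sqrt2}{6}+\frac1{144}<\frac14$, they also imply
$$
\Big(\sqrt{\delta_{m+1}}+\frac{\rho_m}{12}\Big)^2\le\delta_{m+1}+\Big(\frac{\sqrt2}{6}+\frac1{144}\Big)\rho_m^2\le\delta_m.
$$
Thus $\rho_m\le12(\sqrt{\delta_m}-\sqrt{\delta_{m+1}})$, and the sum of the step lengths telescopes. The sequence converges to some $V\in\mathcal M$ with
$$
\delta(V)=0,\qquad \|U-V\|\le12\sqrt{\delta(U)}. \tag{17}
$$
This proves the assertion with constant 144.

**General input.** Condition (2) forces $n\ge d$. We can therefore write $U=O\widetilde S^{1/2}$, where $\widetilde S=U^*U$ and $O^*O=\mathrm{Id}$. Put $U'=OS^{1/2}\in\mathcal M$.

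The Powers–Størmer inequality [10] states that $\|B^{1/2}-C^{1/2}\|^2\le\|B-C\|_1$ for positive semidefinite $B,C$. Hence
$$
\|U-U'\|^2\le\|\widetilde S-S\|_1. \tag{18}
$$
Also $UU^*-U'U'^*=O(\widetilde S-S)O^*$. The absolute values of the diagonal entries of a matrix sum to at most its trace norm, so
$$
\sum_k\big|\|u_k\|^2-\|u_k'\|^2\big|\le\|\widetilde S-S\|_1. \tag{19}
$$
Let $\Delta$ be the expression in parentheses in Theorem 1. By (18) and (19), $\|U-U'\|^2\le\Delta$ and $\delta(U')\le\Delta$. Applying (17) to $U'$ gives a solution $V$ with $\|U-V\|\le13\sqrt\Delta$. ∎

### Proof of Corollary 2

Compare diagonal entries of $-\varepsilon S\preceq\widetilde S-S\preceq\varepsilon S$ in an eigenbasis of $\widetilde S-S$. This gives $\|\widetilde S-S\|_1\le\varepsilon\operatorname{tr}S$, so $\Delta\le2\varepsilon\operatorname{tr}S$. ∎

### Proof of Corollary 3

The case $P=0$ is trivial. Otherwise write $P=UU^*$ with $U^*U=\mathrm{Id}$. Take $V$ from (17) and put $P'=VV^*$. This is a projection of the same rank with diagonal $c$, and
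$$
\|P-P'\|^2=2\|(\mathrm{Id}-P')U\|^2=2\|(\mathrm{Id}-P')(U-V)\|^2\le288\,\delta(U).\qquad∎
$$

### Proof of Corollary 4

List the columns of the $A_i$ as $u_1,\dots,u_n$, grouped into blocks. Here $n=\sum_i m_i\ge d$. Construct $U'$ as above with $S=\mathrm{Id}$.

All the numbers $\|u_k'\|^2$ lie in $[0,1]$. By (19), their block sums $t_i'$ satisfy $\sum_i|t_i'-t_i|\le2\varepsilon d$. Within block $i$, move these numbers in a common direction, staying in $[0,1]$, until their sum is $t_i$. This is possible because $t_i\in[0,m_i]$.

The resulting target $c$ satisfies (2), and $\delta(U')\le2\varepsilon d$. By (17) and (18), there is a solution within distance $13\sqrt{2\varepsilon d}$. ∎

## 7. Sharpness

**The order $\varepsilon d$ is necessary.** This lower bound is known (see [3, 4]), and we include a short proof.

Let $d$ be even and let $\theta\in(0,\frac12)$ be rational. Choose $n$ so that $n_\pm=(1\pm\theta)n/2$ are integers, both at least $d/2$. Take an equal-norm Parseval frame of $n_-$ vectors for a subspace $L$ of dimension $d/2$, and one of $n_+$ vectors for $L^\perp$. Their union satisfies (1) with $S=\mathrm{Id}$, $c_k=d/n$ and $\varepsilon=2\theta$.

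Let $(v_k)$ be any equal-norm Parseval frame, and let $\pi$ be the projection onto $L$. Then $\sum_k\|\pi v_k\|^2=d/2$. The first $n_-$ terms contribute at most $n_-d/n=(1-\theta)d/2$. For the remaining indices, $\pi u_k=0$. Therefore
$$
\sum_k\|u_k-v_k\|^2\ge\sum_{k>n_-}\|\pi v_k\|^2\ge\frac{\theta d}{2}=\frac{\varepsilon d}{4}.
$$

**The threshold $\lambda_{\min}(S)$ cannot be raised.** Take $n=d=2$ and
$$
S=\operatorname{diag}(1+\varepsilon,1),\qquad c=(1+\varepsilon,1),\qquad u_1=e_2,\qquad u_2=\sqrt{1+\varepsilon}\,e_1.
$$
Condition (1) holds, and exchanging the two vectors gives an exact solution.

In any exact solution, $S\succeq v_1v_1^*$ and $\|v_1\|^2=\lambda_{\max}(S)$. This forces $v_1$ to be parallel to $e_1$, so $\|u_1-v_1\|^2=2+\varepsilon$.

Consequently, if (2) is relaxed to $c_k\le(1+\eta)\lambda_{\min}(S)$ for any fixed $\eta>0$, no bound that is uniform in $S$ can tend to zero with $\varepsilon$.
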